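\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\Cs}{C^\infty_{c,\sigma}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

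\begin{document}

\title[Degrees of freedom of the 3D Ladyzhenskaya model]{Degrees of freedom of the 3D Ladyzhenskaya model: sharp bounds for attractors and data assimilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An eddy viscosity acting at a length $\delta$ is expected to leave about $|\Omega|/\delta^3$ degrees of freedom, whatever the Reynolds number. We show that the 3D Smagorinsky model obeys no such bound. Among steady forces whose size limits the dissipation rate to $\varepsilon$, the largest dimension of the global attractor is comparable to $|\Omega|/(\delta\eta^2)$, where $\eta\le\delta$ is the Kolmogorov length. This order is attained by smooth forces, with no-slip or periodic boundary conditions. We also prove that the resolution at which nudging is known to synchronize is optimal for this class of forces, however the relaxation parameter is chosen. The corresponding results hold for the Ladyzhenskaya model with any $p\ge5/2$. They rest on the construction of flows with bounded strain which remain unstable under an arbitrarily strong eddy viscosity.
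\end{abstract}

\maketitle

\section{Introduction}

\subsection{Data assimilation and degrees of freedom}
The question of how much must be measured in order to know the state of a fluid has two standard mathematical forms. The first asks for the dimension of the global attractor of the equation of motion $\partial_tu+F(u)=f$. The second concerns the nudging algorithm analyzed by Azouani, Olson and Titi \cite{AOT}. Given observations $I_hu$ at resolution $h$, one solves
\begin{equation}\label{nudge}
\partial_tv+F(v)=f-\mu I_h(v-u)
\end{equation}
and asks for which $h$ and $\mu$ the error $v-u$ decays.

For the 3D Navier--Stokes equations, Kolmogorov's theory predicts $|\Omega|/\eta^3$ degrees of freedom. Here $\eta=(\nu_0^3/\varepsilon)^{1/4}$, $\nu_0$ is the viscosity and $\varepsilon$ is the mean dissipation rate. Bounds of this kind were proved in \cite{CFT,Lieb} under regularity assumptions on the flow.

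\subsection{The Ladyzhenskaya model}
We consider the equations
\begin{equation}\label{model}
\partial_tu+(u\cdot\nabla)u-\nabla\cdot\bT(\D u)+\nabla P=f,\qquad \nabla\cdot u=0,\qquad
\bT(A)=2\nu_0A+2\nu_1|A|^{p-2}A,
\end{equation}
where $\D u$ is the symmetric gradient. They are globally well-posed for $p\ge5/2$ \cite{L67,Lions}. For $p=3$ and $2\nu_1=\delta^2$ they form the Smagorinsky model \cite{Smag}, in which $\delta$ is a fixed multiple of the filter width. The purpose of the added term is to remove the scales below $\delta$, so that the complexity of the flow no longer depends on the Reynolds number \cite{Pope}.

The global attractor of \eqref{model} has finite dimension \cite{L94,MP}. Explicit upper bounds were given by Bul\'\i\v cek, Ettwein, Kaplick\'y and Pra\v z\'ak \cite{BEKP}, and for dynamic boundary conditions by Pra\v z\'ak and Priyasad \cite{PP}. We know of no corresponding lower bound. Cao, Giorgini, Jolly and Pakzad \cite{CGJP} proved that nudging synchronizes when $h$ is below an explicit threshold. All these estimates degenerate as $\nu_0\to0$.

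There is good reason to suspect that the degeneration is an artifact of the proofs. When $p=3$, the energy of a small perturbation $e$ is produced at a rate of at most $\int|\D u||e|^2$, and the eddy viscosity dissipates it at a rate of at least $\delta^2\int|\D u||\D e|^2$. The two integrals carry the same weight, so the second should dominate at scales below $\delta$. Moreover, the computations in \cite{CGJP} synchronize with much coarser data than the theory requires, and in those of \cite{LTL} the threshold wavenumber falls as the filter is widened. We show that the degeneration is nevertheless real, and we determine its rate.

\subsection{Results in this paper}
We measure steady forces in the dual $X$ of the energy space and set
\begin{equation}\label{class}
\cF_\Lambda=\big\{f\in X:\ \|f\|_X\le2\nu_1\Lambda^{p-1}|\Omega|^{1/p'}\big\},\qquad
\varepsilon=2\nu_1\Lambda^p,\qquad \ell=(\nu_0/\Lambda)^{1/2}.
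\end{equation}
For $f\in\cF_\Lambda$, the long-time mean of $|\D u|^p$ is at most $\Lambda^p$ and the mean dissipation rate is at most $\varepsilon$. The regime of interest is the one in which the eddy viscosity dominates:
\begin{equation}\label{regime}
2\nu_1\Lambda^{p-2}\ge\nu_0 .
\end{equation}
For the Smagorinsky model, $\ell^3=\delta\eta^2$ and \eqref{regime} means $\delta\ge\eta$. We prove three results for $p\ge5/2$.

\emph{The number of degrees of freedom} (Theorem \ref{thmdim}). Under \eqref{regime}, and for small $\ell$, the attractors $\cA(f)$ satisfy
\[
c\,\frac{|\Omega|}{\ell^3}\le\sup_{f\in\cF_\Lambda}\dim_B\cA(f)\le C\,\frac{|\Omega|}{\ell^3},
\]
with $c$ and $C$ depending only on $p$. The lower bound is attained by smooth forces, in every bounded Lipschitz domain and in the periodic box. For the Smagorinsky model it exceeds the expected $|\Omega|/\delta^3$ by the factor $(\delta/\eta)^2$.

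\emph{Fixed forces} (Theorem \ref{thmgen}). With no-slip boundary conditions, a Baire generic $f\in X$ has attractors of dimension $\nu_0^{-3/2+o(1)}$ along a sequence $\nu_0\to0$.

\emph{The resolution needed for nudging} (Theorem \ref{thmnudge}). The argument of \cite{CGJP} gives synchronization for all $f\in\cF_\Lambda$ when $h$ is small compared with $h_*=(\ell^{2p}/|\Omega|)^{1/(2p-3)}$. We show that when $h$ is a large multiple of $h_*$, a single force in $\cF_\Lambda$ makes nudging by volume elements unstable for every $\mu$.

The main point is the construction behind the lower bounds (Theorem \ref{thminst}). In three dimensions, bounded oscillations can be added to a flow and to its perturbations so that the strain of the flow and the strains of the perturbations occupy essentially disjoint sets. The eddy viscosity then does not act on the perturbations, and Navier--Stokes instabilities survive however large $\nu_1$ is.

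Several ingredients come from elsewhere. The oscillations are laminates, realized as in convex integration \cite{MS} and used as oscillating test functions \cite{Tartar}. Laminates with prescribed soft modes appear in the theory of composites \cite{MC}. The instability is that of the vortex ring of Albritton, Bru\'e and Colombo \cite{ABC}, which is built on Vishik's vortex. Filling the domain with separated unstable vortices is the method of Kostianko, Ilyin, Stone and Zelik \cite{KISZ} for the 2D Navier--Stokes equations. The upper bound, included to show sharpness, is the one predicted by the trace computation of \cite{CFT,Lieb}. To avoid differentiating the semigroup on the whole attractor, we carry out that computation with a Gaussian functional modelled on the entropy of \cite{CM}.

The forces we construct have structure far below the scale $\delta$, so the results do not conflict with simulations forced at large scales. Sharpness is meant in terms of $\|f\|_X$, and not of the Grashof number built on $\|f\|_{L^2}$. For $p=3$ we show that no bound on a $C^m$ norm of $f$ gives an estimate uniform in $\nu_0$ (Corollary \ref{corsmooth}). We do not decide whether one fixed smooth force can have attractors of unbounded dimension.

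\subsection*{Organization of this paper}
Section 2 fixes notation and quotes the results we use. Section 3 recalls the basic theory of \eqref{model} and passes from linear to nonlinear instability. Section 4 contains the construction of the unstable flows. Sections 5 and 6 treat the attractor and nudging, respectively. A lemma on the vortex ring is proved in Appendix A.

\section{Notation and Preliminaries}

Throughout, $p\ge5/2$, $p'=p/(p-1)$, and $\Omega\subset\R^3$ is either a bounded Lipschitz domain (the no-slip case) or a periodic cube. Constants $c,C$ depend only on $p$ unless we say otherwise. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$, and $a\odot b=\frac12(a\otimes b+b\otimes a)$.

Let $\Cs(O)$ be the space of smooth divergence-free fields with compact support in $O$. Such fields have zero mean and satisfy $\|\nabla\phi\|^2=2\|\D\phi\|^2$. Let $\cV$ be $\Cs(\Omega)$ in the no-slip case, and the space of smooth divergence-free fields of zero mean in the periodic case. Its closures in $L^2$, $H^1$ and $W^{1,p}$ are $H$, $V$ and $V_p$. We norm $V_p$ by $\|\D\phi\|_{L^p}$ and put $X=V_p'$. Then $\cV$ is dense in $X$. Spaces are complexified when spectra are discussed. A \emph{$J$-disc} is a bi-Lipschitz image in $H$ of a closed ball of $\R^J$, and $\dim_B$ is the upper box-counting dimension in $H$.

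The map $\bN(A)=|A|^{p-2}A$ is $C^1$. Its derivative is symmetric, and
\begin{equation}\label{N}
0\le\bN'(A)\le(p-1)|A|^{p-2},\qquad(\bN(A)-\bN(B)):(A-B)\ge c|A-B|^p .
\end{equation}

The observations are volume elements. That is, $I_h$ is the orthogonal projection in $L^2$ onto the fields that are constant on each cell of a finite partition of $\Omega$. We assume that some cell contains a ball of radius $h/2$ and that
\begin{equation}\label{Ih}
\|\phi-I_h\phi\|\le c_0h\|\nabla\phi\|,\qquad\phi\in V .
\end{equation}
A cubic grid of side $h$ is the basic example.

A \emph{characteristic value} of an analytic family $P(z)$ of Fredholm operators is a point at which $P(z)$ is not invertible. On a connected set, these points are isolated as soon as $P$ is invertible somewhere (the analytic Fredholm theorem). Their multiplicities add under direct sums and are unchanged by invertible analytic factors. They coincide for $I+P(z)Q$ and $I+QP(z)$. For $z-L$ they are the algebraic multiplicities of the eigenvalues of $L$. We always count with multiplicity.

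\begin{thm}[\textbf{Gohberg--Sigal} \cite{GS}]\label{GS}
Let $P_0$ and $P$ be analytic Fredholm families near a closed disc. Suppose that on its boundary $P_0$ is invertible and $\|P_0^{-1}(P-P_0)\|<1$. Then $P$ and $P_0$ have the same number of characteristic values in the disc.
\end{thm}

\begin{thm}[\textbf{Lieb--Thirring inequality} \cite{GMT}]\label{LT}
Let $\phi_1,\dots,\phi_J\in V$ satisfy $\sum_j(\phi_j,\psi)^2\le\|\psi\|^2$ for all $\psi\in H$. Then $\rho=\sum_j|\phi_j|^2$ satisfies $\int_\Omega\rho^{5/3}\le C\sum_j\|\nabla\phi_j\|^2$, with an absolute constant $C$.
\end{thm}

In the next statement, $[a,b]=(a\cdot\nabla)b-(b\cdot\nabla)a$.

\begin{thm}[\textbf{Unstable vortex ring} {\cite[Section 2]{ABC}}]\label{ring}
There is an axisymmetric field $\bar u\in\Cs(\R^3)$, without swirl and supported away from the axis, with the following property. For some $\lambda$ with $\re\lambda>0$ and some nonzero axisymmetric azimuthal field $\omega\in L^2(\R^3)$,
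\[
\lambda\omega+[\bar u,\omega]+[v,\curl\bar u]=0,\qquad v=\curl(-\Delta)^{-1}\omega .
\]
\end{thm}

\section{The Ladyzhenskaya Model}

Define $F:V_p\to X$ by $\langle F(v),\phi\rangle=\int_\Omega(\bT(\D v)-v\otimes v):\D\phi$. Both \eqref{model} and \eqref{nudge} have the form
\begin{equation}\label{gen}
\partial_tv+F(v)+\mu I_hv=g,\qquad\mu\ge0 .
\end{equation}
For $v(0)\in H$ and $g\in L^{p'}(0,T;X)$, there is a unique weak solution $v\in C([0,T];H)\cap L^p(0,T;V_p)$, and $\partial_tv\in L^{p'}(0,T;X)$. This is classical for $\mu=0$ \cite{L67,Lions,MNRR}, and the bounded monotone term $\mu I_h$ does not affect the proof (see also \cite[Theorem 4.1]{CGJP}).

Let $v,v'$ be two solutions with the same $g$, and let $e=v-v'$. Testing with $e$ and using $\|e\|_{L^{2p'}}^2\le C\|e\|^{2-3/p}\|\nabla e\|^{3/p}$ gives
\begin{equation}\label{diff}
\ddt\|e\|^2+\nu_0\|\nabla e\|^2+4\nu_1\big(\bN(\D v)-\bN(\D v'),\D e\big)+2\mu\|I_he\|^2
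\le C\nu_0^{-\frac3{2p-3}}\|\D v\|_{L^p}^{\frac{2p}{2p-3}}\|e\|^2 .
\end{equation}
Note that $2p/(2p-3)\le p$. If $u$ solves \eqref{model} with $f\in\cF_\Lambda$, the energy equality and Young's inequality give
\begin{equation}\label{avg}
\int_0^T\|\D u\|_{L^p}^p\,dt\le\Lambda^p|\Omega|\,T+\nu_1^{-1}\|u(0)\|^2 .
\end{equation}
The global attractor $\cA(f)$ is the set of values of the solutions of \eqref{model} that are defined and bounded in $H$ for all $t\in\R$. It is bounded in $H$, again by the energy equality.

The linearization of $F$ at $u\in\cV$ is the form
\begin{gather*}
\fa_u(e,\phi)=\nu_0(\nabla e,\nabla\phi)+2\nu_1(\bN'(\D u)\D e,\D\phi)+b_u(e,\phi),\\
b_u(e,\phi)=-(u\otimes e+e\otimes u,\nabla\phi),
\end{gather*}
on $V$. We have $\re b_u(e,e)\ge-\|\D u\|_{L^\infty}\|e\|^2$. By the \emph{eigenvalues} of such a form $\fa$ we mean those of the operator $L$ on $H$ given by $(Le,\phi)=-\fa(e,\phi)$. This operator has compact resolvent and generates an analytic semigroup. An eigenvalue is \emph{unstable} if its real part is positive.

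\begin{prop}[\textbf{Nonlinear instability}]\label{nonlin}
Let $u\in\cV$, $\mu\ge0$ and $g_0=F(u)+\mu I_hu$. Suppose that $\fa_u+\mu(I_h\cdot,\cdot)$ has at least $J\ge1$ unstable eigenvalues.
\begin{enumerate}
\item[(i)] Equation \eqref{gen} with $g=g_0$ has a solution $v\not\equiv u$ on $\R$ with $v(t)\to u$ in $H$ as $t\to-\infty$.
\item[(ii)] If $\mu=0$, every neighborhood of $F(u)$ in $X$ contains a nonempty open set of forces $f$ for which $\cA(f)$ contains a $J$-disc.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\tau>0$. Let $\Phi_g$ be the time-$\tau$ map of \eqref{gen} for a steady $g$, and let $\cM=e^{\tau L}$ be the compact time-$\tau$ map of the linearization at $u$.

\smallskip
\noindent\textbf{Step I.} \emph{If $g_n\to g_0$ in $X$ and $a_n\ne a_n'$ both tend to $u$ in $H$, then}
\begin{equation}\label{strict}
\|\Phi_{g_n}(a_n)-\Phi_{g_n}(a_n')-\cM(a_n-a_n')\|=o(\|a_n-a_n'\|).
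\end{equation}
Let $v_n,v_n'$ be the corresponding solutions. By \eqref{N}, $e=v_n-u$ satisfies
\[
\tfrac12\ddt\|e\|^2+c\nu_1\|\D e\|_{L^p}^p\le\|\D u\|_{L^\infty}\|e\|^2+\|g_n-g_0\|_X\|\D e\|_{L^p}.
\]
Hence $v_n$, and likewise $v_n'$, tends to $u$ in $C([0,\tau];H)\cap L^p(0,\tau;V_p)$. Set
\[
z_n=\frac{v_n-v_n'}{\|a_n-a_n'\|},\qquad \mathbf A_n=\int_0^1\bN'\big(s\D v_n+(1-s)\D v_n'\big)\,ds .
\]
Then, for $\phi\in V_p$,
\[
\langle\partial_tz_n,\phi\rangle+\nu_0(\nabla z_n,\nabla\phi)+2\nu_1(\mathbf A_n\D z_n,\D\phi)-(v_n\otimes z_n+z_n\otimes v_n',\nabla\phi)+\mu(I_hz_n,\phi)=0 .
\]
By \eqref{diff}, $z_n$ is bounded in $L^\infty(H)\cap L^2(V)$ and $\mathbf A_n^{1/2}\D z_n$ is bounded in $L^2$ of space-time. Pass to a subsequence with $z_n\rightharpoonup z$ in $L^2(V)$. Since $\mathbf A_n^{1/2}\to\bN'(\D u)^{1/2}$ strongly in $L^{2p/(p-2)}$, we get $\mathbf A_n\D z_n\rightharpoonup\bN'(\D u)\D z$ in $L^{p'}$. The products in the convective term are bounded in $L^{5/3}\subset L^{p'}$. So $\partial_tz_n$ is bounded in $L^{p'}(X)$.

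By the Aubin--Lions lemma, along a further subsequence, $z_n(t)\to z(t)$ weakly in $H$ for every $t$ and strongly for almost every $t$. The limit solves the linearized equation, so $z(t)=e^{tL}z(0)$. Apply \eqref{diff} on $[s,\tau]$, where $s$ is a time of strong convergence. This gives
\[
\limsup_n\|z_n(\tau)\|\le e^{C'(\tau-s)}\|z(s)\|,
\]
with $C'$ independent of $s$. Letting $s\to\tau$ shows that $z_n(\tau)\to\cM z(0)$ strongly. Also $\cM z_n(0)\to\cM z(0)$, because $\cM$ is compact. Every subsequence can be treated in this way, which proves \eqref{strict}.

\smallskip
\noindent\textbf{Step II.} \emph{Unstable discs.} Let $\Pi_+$ be the spectral projection of $\cM$ for the eigenvalues of modulus greater than $1$. Its rank is finite and at least $J$. Put $\Pi_-=I-\Pi_+$, and choose $q>1$ smaller than all these moduli. Suppose that $g$ is close to $g_0$ and that $\Phi_g$ has a fixed point $u_g$ close to $u$. By Step I, the map $\mathcal R(e)=\Phi_g(u_g+e)-u_g-\cM e$ has an arbitrarily small Lipschitz constant near $0$. For small $\xi$ in the range of $\Pi_+$, consider the Lyapunov--Perron equation
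\[
e_n=\cM^n\xi-\sum_{j=n}^{-1}\cM^{n-1-j}\Pi_+\mathcal R(e_j)+\sum_{j<n}\cM^{n-1-j}\Pi_-\mathcal R(e_j),\qquad n\le0 .
\]
Its right-hand side is a contraction on a small ball for the norm $\sup_nq^{-n}\|e_n\|$. The solution is Lipschitz in $\xi$ and satisfies $\Pi_+e_0=\xi$ and $\Phi_g(u_g+e_n)=u_g+e_{n+1}$. Thus the points $u_g+e_0$ form a disc of dimension at least $J$, and each lies on a bounded solution defined for all time. Taking $g=g_0$ and $u_g=u$ proves (i).

\smallskip
\noindent\textbf{Step III.} \emph{Proof of} (ii). The form $\fa_{\alpha u}$, viewed as an operator $V\to V'$, extends analytically in $\alpha$ to a sector around $(0,\infty)$. There it is the sum of a coercive and a compact operator, and it is invertible for small $\alpha>0$. So it is invertible for all $\alpha>0$ outside a discrete set. For $\alpha$ near $1$ it has at least $J$ unstable eigenvalues, by Theorem \ref{GS}, and $F(\alpha u)$ is near $F(u)$. We may therefore assume that $0$ is not an eigenvalue of $\fa_u$.

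Only finitely many eigenvalues are purely imaginary, so we can choose $\tau$ with $I-\cM$ invertible. By Step I, for every $g$ near $g_0$, the map $a\mapsto(I-\cM)^{-1}(\Phi_g(a)-\cM a)$ is a contraction of a small ball about $u$ into itself. Its fixed point is a fixed point of $\Phi_g$, and Step II applies.
\end{proof}

\section{Unstable flows with arbitrarily large eddy viscosity}

The essential feature of the following theorem is that the bounds on $u$ do not involve $\nu_1$. The form $\fr$ will later be a nudging term or the contribution of a background flow.

\begin{thm}\label{thminst}
There are absolute constants $R,C_1>1$ and $\gamma>0$ with the following property. Let $\nu_0,\nu_1,r>0$, and let $B_{Rr}(x_1),\dots,B_{Rr}(x_J)$ be disjoint balls in $\Omega$. Then there is $u\in\Cs(\bigcup_jB_r(x_j))$ with
\begin{equation}\label{ubound}
|u|\le C_1\nu_0/r,\qquad|\D u|\le C_1\nu_0/r^2,
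\end{equation}
such that $\fa_u+\fr$ has at least $J$ unstable eigenvalues for every bounded sesquilinear form $\fr$ on $V$ satisfying
\begin{equation}\label{remote}
\re\fr(e,e)\ge-\gamma\nu_0r^{-2}\|e\|^2,\qquad\fr(e,\phi)=0\quad\text{if }\phi\in\Cs(B_{Rr}(x_j))\text{ for some }j .
\end{equation}
\end{thm}

The proof needs three lemmas, the first of which is algebraic. Let $\bS$ be the space of trace-free symmetric $3\times3$ matrices, with an orthonormal basis $E_1,\dots,E_5$. For $n\ne0$ put $\bS_n=\{a\odot n:a\perp n\}$. The elements of these subspaces are called \emph{shears}. They are exactly the singular matrices in $\bS$.

To \emph{split} a point $Z\in\bS^6$ is to replace it by two points $Z',Z''$, with weights $t$ and $1-t$, such that
\[
Z=tZ'+(1-t)Z'',\qquad Z'-Z''\in(\bS_n)^6\quad\text{for some }n .
\]
A \emph{laminate} of $Z$ is a probability measure obtained from $Z$ by finitely many successive splittings.

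\begin{lem}[\textbf{Separation of strains}]\label{lam}
Let $\theta\in(0,1)$ and $S\in\bS$. There is a laminate of $(S,E_1,\dots,E_5)$ whose atoms $(S',E_1',\dots,E_5')$ satisfy:
\begin{enumerate}
\item[(a)] either $S'=0$ or $E_1'=\dots=E_5'=0$;
\item[(b)] $|S'|\le C\theta^{-2}|S|$ and $|E_i'|\le C$, with an absolute constant $C$;
\item[(c)] the mean of $\sum_i|E_i'-E_i|^2$ is at most $\theta^2$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Step I.} \emph{A pair $(S,E)$ in which $S$ is a shear can be split, in finitely many steps, into pairs with $S'=0$ or $E'=0$, each $S'$ being a shear.}

If $S\in\bS_n$, the following splittings are allowed, both with weights $\frac12,\frac12$:
\begin{align}
(S,E)&\longrightarrow(2S,E-G),\ (0,E+G),&&G\in\bS_n,\label{M1}\\
(S,E)&\longrightarrow(2S_+,E),\ (2S_-,E),&&S=S_++S_-,\quad S_\pm\in\bS_n .\label{M2}
\end{align}
Pairs whose first entry is zero are left alone. Write $S=a\odot n\neq0$ with $a\perp n$, and put $m=a\times n$. Note that $S\in\bS_a\cap\bS_n$. We write $E[a]=a\cdot Ea$ and distinguish three cases.

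\emph{Case 1: $E[a]=E[n]=0$.} Then $E[m]=0$, since $E$ is trace-free. So $E$ is a combination of $a\odot n$, $a\odot m$ and $n\odot m$, and hence lies in $\bS_a+\bS_n$. Two applications of \eqref{M1} remove it.

\emph{Case 2: $E[n]=0$.} The restriction of $E$ to the plane $n^\perp$ is trace-free, so it has two independent null directions. Write $a=a_++a_-$ with $a_\pm\perp n$ and $E[a_\pm]=0$. Then \eqref{M2}, with $S_\pm=a_\pm\odot n$, leads to Case 1.

\emph{Case 3: $E$ is arbitrary.} Apply \eqref{M1} with $G=s\,a\odot m\in\bS_a$. For large $s$, the restriction of $E-G$ to $n^\perp=\operatorname{span}(a,m)$ is indefinite. Write $a=a_++a_-$ with $a_\pm\perp n$ and $(E-G)[a_\pm]=0$. Then \eqref{M2} produces the pairs $(4a_\pm\odot n,E-G)$. These fall under Case 2, with $a_\pm$ in the role of $n$.

\smallskip
\noindent\textbf{Step II.} Fix one shear $S_0$ of unit norm. Apply Step I to $(S_0,E_1)$, keeping the other entries fixed. On the atoms with $S'\ne0$, apply it to $(S',E_2)$, and continue up to $E_5$. The result is one finite laminate with property (a).

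Every shear is a multiple of a rotated copy of $S_0$. Laminates are preserved by simultaneous rotation of all entries, by scaling the first entry, and by taking linear combinations of the last five. Hence, for every shear $S$, there is a laminate of $(S,E_1,\dots,E_5)$ with (a), $|S'|\le C|S|$ and $|E_i'|\le C$.

To obtain (c), first split $S$ into $S/t$ and $0$, with weights $t$ and $1-t$, without changing the $E_i$. Then apply the preceding laminate to the first of these two atoms. The mean in (c) is at most $Ct$, and we take $t=c\theta^2$.

Finally, let $S$ be nonsingular. In a suitable frame $S=\diag(s_1,s_2,s_3)$ with $s_1s_2>0$. The matrix $S+s\diag(1,-1,0)$ is singular for $s=-s_1$ and for $s=s_2$, and these values have opposite signs. Since $\diag(1,-1,0)$ is a shear, one splitting reduces $S$ to two shears of norm at most $C|S|$.
\end{proof}

\begin{remark}[2D case]
In the plane each $\bS_n$ is a line. The commutator $SE-ES$ is then affine along every splitting direction, so only commuting pairs can be separated. The construction is therefore three-dimensional.
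\end{remark}

\begin{lem}[\textbf{Hiding the eddy viscosity}]\label{hide}
Let $W\in\Cs(B_1)$ and $\theta\in(0,1)$. For large $k$ there are $W_k\in\Cs(B_1)$, with $\|W_k-W\|_{L^\infty}\le1/k$ and $\|\D W_k\|_{L^\infty}\le C(W,\theta)$, that have the following property. For every $\phi\in\Cs(\R^3)$ there are $\chi_k\in\Cs(B_1)$ such that
\begin{equation}\label{corr}
\|\chi_k\|_{L^\infty}\to0,\qquad\limsup_k\|\nabla\chi_k\|\le\theta\|\nabla\phi\|,\qquad
\int|\D W_k|^{p-2}|\D(\phi+\chi_k)|^2\to0 .
\end{equation}
\end{lem}

\begin{proof}
\textbf{Step I.} Consider a laminate of $Z$ with atoms $Z_i$ and weights $t_i$, a bounded open set $Q$, and $\kappa>0$. We claim that there is $w=(w_0,\dots,w_5)\in\Cs(Q)^6$ such that:
\begin{itemize}
\item $|w|\le\kappa$, and $Z+\D w$ is everywhere within $\kappa$ of the convex hull of the atoms;
\item $Z+\D w=Z_i$ on disjoint open sets $Q_i\subset Q$, with $\sum_i\big||Q_i|-t_i|Q|\big|\le\kappa|Q|$.
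\end{itemize}

Consider first one splitting, with $Z'-Z''=(a_j\odot n)_{j=0}^5$, $a_j\perp n$ and $|n|=1$. Take a smooth $1$-periodic function $\psi$ such that $-t\le\psi''\le1-t$, with $\psi''=1-t$ on an interval of length almost $t$ and $\psi''=-t$ on an interval of length almost $1-t$. Take a cutoff $\zeta\in C_c^\infty(Q;[0,1])$ equal to $1$ on an open set of almost full measure. Put
\[
w_j=N^{-2}\curl\big(\zeta(x)\,\psi(Nn\cdot x)\,a_j\times n\big).
\]
Then $w_j=O(1/N)$ and $\D w_j=\zeta\,\psi''(Nn\cdot x)\,a_j\odot n+O(1/N)$. The error in the last formula vanishes on the open set where $\zeta=1$. A large $N$ gives the claim for one splitting. For a general laminate, repeat the construction inside the sets $Q_i$, with smaller tolerances.

\smallskip
\noindent\textbf{Step II.} Cover $\supp W$ by cubes $Q\subset B_1$ from a grid of side $1/k$, with centers $x_Q$. On each cube apply Step I, with $\kappa=1/k$, to the laminate of Lemma \ref{lam} for $S=\D W(x_Q)$. Call the result $w^Q$, and set
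\[
W_k=W+\sum_Qw_0^Q,\qquad\chi_k=\sum_Q\sum_{i=1}^5\big(\D\phi(x_Q):E_i\big)\,w_i^Q .
\]
The fields $W_k$ do not depend on $\phi$. Clearly $\chi_k\to0$ uniformly. By (b), $\D W_k$ and $\D\chi_k$ are bounded uniformly in $k$. By (b), (c) and the Cauchy--Schwarz inequality,
\[
\int_Q|\D\chi_k|^2\le(\theta^2+C/k)\,|Q|\,|\D\phi(x_Q)|^2 .
\]
Summing over $Q$ gives the second assertion in \eqref{corr}.

By (a), at each point of $Q$ outside a set of measure at most $|Q|/k$, either
\[
\D W_k=\D W-\D W(x_Q)=O(1/k)\qquad\text{or}\qquad\D(\phi+\chi_k)=\D\phi-\D\phi(x_Q)=O(1/k).
\]
Outside the cubes, $\D W_k=0$. Since $p>2$, the third assertion follows.
\end{proof}

The last lemma is a viscous version of Theorem \ref{ring}. It is proved in Appendix A. Let $H^1_\sigma(\R^3)$ denote the space of divergence-free fields in $H^1(\R^3)$.

\begin{lem}\label{vortex}
There are $W\in\Cs(B_1)$, a number $\lambda_*$ with $\re\lambda_*>0$, and a nonzero $e\in H^1_\sigma(\R^3)$ such that
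$\lambda_*(e,\phi)+(\nabla e,\nabla\phi)+b_W(e,\phi)=0$ for all $\phi\in H^1_\sigma(\R^3)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thminst}]
We rescale lengths by $r$ and times by $r^2/\nu_0$, and so assume $r=\nu_0=1$. This changes $\Omega$ and $\nu_1$, but all constants $C$ below are absolute. Fix $W$ and $\lambda_*$ from Lemma \ref{vortex}, and let $\gamma=\frac14\re\lambda_*$.

\smallskip
\noindent\textbf{Step I.} \emph{One vortex.} Let $Y=L^2(B_1;\mathbb C^3)$. For $y\in Y$ and $\re z>0$, let $e\in H^1_\sigma(\R^3)$ solve
\begin{equation}\label{whole}
z(e,\phi)+(\nabla e,\nabla\phi)=b_W(y,\phi),\qquad\phi\in H^1_\sigma(\R^3),
\end{equation}
and put $\cK_0(z)y=e|_{B_1}$. The operators $\cK_0(z)$ are compact, analytic in $z$, and small for large real $z$. By Lemma \ref{vortex}, $\lambda_*$ is a characteristic value of $I+\cK_0$. Hence there are a closed disc $\mathbb D\subset\{\re z\ge2\gamma\}$ centered at $\lambda_*$ and a number $\kappa_0>0$ with
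\[
\|(I+\cK_0(z))^{-1}\|\le1/\kappa_0,\qquad z\in\partial\mathbb D .
\]

\smallskip
\noindent\textbf{Step II.} \emph{Locality.} For every $\kappa>0$ there is $R>1$ with the following property. If $z\in\mathbb D$ and $v$ is divergence-free with
\[
\|v\|_{H^1(B_R)}\le1,\qquad|z(v,\phi)+(\nabla v,\nabla\phi)|\le R^{-1}\|\nabla\phi\|\quad\text{for all }\phi\in\Cs(B_R),
\]
then $\|v\|_{L^2(B_1)}\le\kappa$.

Otherwise, letting $R\to\infty$ and using Rellich's theorem, we would obtain $z\in\mathbb D$ and a nonzero $v\in H^1_\sigma(\R^3)$ with $z(v,\phi)+(\nabla v,\nabla\phi)=0$ for all $\phi\in\Cs(\R^3)$. By density we could take $\phi=v$, which is impossible because $\re z>0$.

The absolute constant $\kappa$ will be chosen in Step III. It determines $R$. Let $W_k$ be given by Lemma \ref{hide} with $\theta=1/R$, and put $u_k=\sum_jW_k(\cdot-x_j)$. These fields satisfy \eqref{ubound} with an absolute $C_1$. We shall take $u=u_k$ with $k$ large.

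\smallskip
\noindent\textbf{Step III.} \emph{Comparison with $J$ independent vortices.} We identify $Y^J$ with the square-integrable fields on $\bigcup_jB_1(x_j)$. For $y\in Y^J$, $\re z>\gamma$ and $\fr$ as in \eqref{remote}, the Lax--Milgram lemma gives $e\in V$ with
\begin{equation}\label{full}
z(e,\phi)+(\nabla e,\nabla\phi)+2\nu_1(\bN'(\D u_k)\D e,\D\phi)+\fr(e,\phi)=b_{u_k}(y,\phi),\qquad\phi\in V .
\end{equation}
Let $\cK(z)y\in Y^J$ be the restriction of $e$ to the unit balls. Since $|u_k|\le\|W\|_{L^\infty}+1$, for $z\in\mathbb D$ we have
\begin{equation}\label{apriori}
\|e\|_{H^1}^2+2\nu_1(\bN'(\D u_k)\D e,\D e)\le C\|y\|^2 .
\end{equation}
We claim that for large $k$, all $\fr$ and all $z\in\partial\mathbb D$,
\begin{equation}\label{claim}
\|\cK(z)-\cK_0(z)^{\oplus J}\|\le\kappa_0/2 .
\end{equation}

Suppose that this fails along a sequence $k\to\infty$, with forms $\fr_k$, points $z_k$ and unit vectors $y^k$. Let $e^k$ solve \eqref{full}. After passing to a subsequence, $z_k\to z$, $y^k\rightharpoonup y$ and $e^k\rightharpoonup e$ in $V$. We may also assume that the limits
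\[
\alpha_j=\lim_k\big(\|e^k\|_{H^1(B_R(x_j))}+\|y_j^k\|\big)
\]
exist. The balls are disjoint, so \eqref{apriori} gives $\sum_j\alpha_j^2\le C$.

Fix $j$ and translate $x_j$ to the origin. Let $\phi\in\Cs(B_R)$, and test \eqref{full} with $\phi+\chi_k$, where $\chi_k$ comes from Lemma \ref{hide}. The term with $\fr_k$ vanishes by \eqref{remote}. By the Cauchy--Schwarz inequality, \eqref{N} and \eqref{apriori}, the eddy viscosity term is bounded by
\[
C\Big(\nu_1(p-1)\int|\D W_k|^{p-2}|\D(\phi+\chi_k)|^2\Big)^{1/2},
\]
which tends to zero. The term $z_k(e^k,\chi_k)$ also tends to zero. Finally,
\[
\limsup_k\big(|(\nabla e^k,\nabla\chi_k)|+|b_{W_k}(y_j^k,\chi_k)|\big)\le C\alpha_j\theta\|\nabla\phi\| .
\]
Let $\tilde e_j$ solve \eqref{whole} with data $z$ and $y_j$. Passing to the limit, we find that $v=e-\tilde e_j$ satisfies
\[
\|v\|_{H^1(B_R)}\le C\alpha_j,\qquad|z(v,\phi)+(\nabla v,\nabla\phi)|\le C\alpha_jR^{-1}\|\nabla\phi\| .
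\]
Step II yields $\|e-\tilde e_j\|_{L^2(B_1)}\le C\kappa\alpha_j$.

By compactness, $e^k\to e$ and $\cK_0(z_k)y_j^k\to\tilde e_j$ strongly in $L^2(B_1)$. Summing the squares over $j$, we obtain
\[
\lim_k\|\cK(z_k)y^k-\cK_0(z_k)^{\oplus J}y^k\|\le C\kappa,
\]
with $C$ independent of $R$ and $J$. If $\kappa$ is chosen so that $C\kappa<\kappa_0/2$, this is a contradiction. So \eqref{claim} holds.

\smallskip
\noindent\textbf{Step IV.} \emph{Counting eigenvalues.} By \eqref{claim} and Theorem \ref{GS}, the family $I+\cK(z)$ has at least $J$ characteristic values in $\mathbb D$. Let $G(z):V'\to V$ be the inverse of the left-hand side of \eqref{full}. Let $\iota:V\to Y^J$ be the restriction map, and put $\mathcal By=b_{u_k}(y,\cdot)$. Then $\cK(z)=\iota G(z)\mathcal B$ and, as operators $V\to V'$,
\[
z+\fa_{u_k}+\fr=G(z)^{-1}\big(I+G(z)\mathcal B\iota\big).
\]
The characteristic values of $I+\cK$ are therefore eigenvalues of $\fa_{u_k}+\fr$, with the same multiplicities. Those in $\mathbb D$ are unstable.
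\end{proof}

We record the size of the force that sustains this flow.

\begin{lem}\label{force}
There is $c_1=c_1(p)>0$ with the following property. Assume \eqref{regime}, let $u$ be given by Theorem \ref{thminst}, and put $\vartheta=J|B_r|/|\Omega|\le1$. If $(\ell/r)^2\vartheta^{1/p}\le c_1$, then $F(u)$ lies in the interior of $\cF_\Lambda$.
\end{lem}

\begin{proof}
Put $s=C_1\nu_0/r^2$. By \eqref{ubound}, $|\bT(\D u)-u\otimes u|\le(2+C_1)\nu_0s+2\nu_1s^{p-1}$, and the left-hand side vanishes outside a set of measure $\vartheta|\Omega|$. Let $y=(s/\Lambda)\vartheta^{1/p}=C_1(\ell/r)^2\vartheta^{1/p}$. Using H\"older's inequality, \eqref{regime} and $\vartheta^{1/p'}\le\vartheta^{1/p}$, we get
\[
\|F(u)\|_X\le\big((2+C_1)y+y^{p-1}\big)\,2\nu_1\Lambda^{p-1}|\Omega|^{1/p'} .
\]
The first factor is less than $1$ when $c_1$ is small.
\end{proof}

\section{The dimension of the global attractor}

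\begin{thm}[\textbf{Sharp number of degrees of freedom}]\label{thmdim}
Let $p\ge5/2$ and $\nu_0,\nu_1,\Lambda>0$, with no-slip or periodic boundary conditions. There are $c,C>0$ depending only on $p$, and $\ell_0>0$ depending only on $p$ and $\Omega$, such that:
\begin{enumerate}
\item[(i)] if \eqref{regime} holds and $\ell\le\ell_0$, there is a smooth force $f\in\cF_\Lambda\cap\cV$ for which $\cA(f)$ contains a $J$-disc with $J\ge c|\Omega|\ell^{-3}$;
\item[(ii)] for every $f\in\cF_\Lambda$, we have $\dim_B\cA(f)\le C|\Omega|\ell^{-3}$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Take $r=c_1^{-1/2}\ell$. If $\ell_0$ is small, $\Omega$ contains $J\ge c|\Omega|\ell^{-3}$ disjoint balls of radius $Rr$. Let $u$ be given by Theorem \ref{thminst}. Then $\fa_u$ has at least $J$ unstable eigenvalues, and $F(u)$ is interior to $\cF_\Lambda$ by Lemma \ref{force}. Proposition \ref{nonlin}(ii) gives a nonempty open subset of $\cF_\Lambda$ on which $\cA(f)$ contains a $J$-disc. This subset meets the dense set $\cV$.

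\smallskip
(ii) \textbf{Step I.} \emph{A monotone quantity.} Let $u_1,\dots,u_J$ be solutions on $\cA(f)$. With an absolute constant $K$ to be fixed below, put
\[
\beta(t)=e^{2\Lambda t},\qquad q_j(t)=K\nu_0^{-3/2}\int_\Omega(|\D u_j|+\Lambda)^{5/2}\,dx,
\]
\[
\Psi(t)=\max_{m\in H}\ \log\sum_{j=1}^J\exp\Big(\int_0^tq_j\,ds-\frac{\beta(t)}2\|u_j(t)-m\|^2\Big).
\]
We show that $\Psi$ is nondecreasing.

Projection onto the convex hull of the $u_j(t)$ does not increase any of the distances. So the maximum is attained at some $m=\sum_i\alpha_iu_i(t)$, with $\alpha$ in the unit simplex. Hence $\Psi$ is a locally Lipschitz function of the absolutely continuous quantities $\beta$, $\int_0^tq_j$ and $(u_i,u_j)$. It is therefore absolutely continuous, and at almost every $t$ its derivative may be computed with the maximizing $\alpha$ held fixed.

Let $\pi_j$ be the $j$th term of the sum at the maximum, divided by the whole sum. The first-order condition in $m$ is $m=\sum_j\pi_ju_j$. The second-order condition says that the fields $\phi_j=(\beta\pi_j)^{1/2}(u_j-m)$ satisfy the hypothesis of Theorem \ref{LT}. Put $\rho=\sum_j|\phi_j|^2$. Since $\sum_j\pi_j(u_j-m)=0$, any term of $\partial_t(u_j-m)$ that is independent of $j$ can be dropped or added. Thus
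\begin{align*}
\Psi'&=\sum_j\pi_jq_j-\Lambda\int\rho+\beta\sum_j\pi_j\langle F(u_j)-F(m),u_j-m\rangle\\
&\ge\sum_j\pi_jq_j+\nu_0\sum_j\|\nabla\phi_j\|^2-\int(|\D m|+\Lambda)\rho\\
&\ge\sum_j\pi_jq_j-K\nu_0^{-3/2}\int(|\D m|+\Lambda)^{5/2}\ \ge\ 0 .
\end{align*}
The first inequality uses the monotonicity of $\bN$. The second uses Theorem \ref{LT} and Young's inequality, and it fixes $K$. The third is Jensen's inequality.

\smallskip
\noindent\textbf{Step II.} \emph{Counting.} Let $C'$ denote constants that may depend on all the data, but not on $J$, $T$ or $\kappa$. Since $p\ge5/2$, \eqref{avg} gives
\[
\int_0^Tq_j\,dt\le d\,\Lambda T+C',\qquad d=C|\Omega|\ell^{-3}.
\]
Take $J\ge2$ points of $\cA(f)$ at mutual distances at least $\kappa\in(0,1)$. Define $T>0$ by $\beta(T)=8\kappa^{-2}\log J$, and let $u_j$ be solutions on $\cA(f)$ that pass through these points at time $T$. Choosing $m=0$ gives $\Psi(0)\ge\log J-C'$. At time $T$, at most one $u_j$ is at distance less than $\kappa/2$ from any given $m$. Hence $\Psi(T)\le d\Lambda T+C'+\log2$. By Step I,
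\[
\log J\le d\log(1/\kappa)+\tfrac d2\log\log J+C' .
\]
Letting $\kappa\to0$ gives $\dim_B\cA(f)\le d$.
\end{proof}

\begin{remark}
For the force in (i), the Borsuk--Ulam theorem shows that no continuous map $H\to\R^m$ with $m<c|\Omega|\ell^{-3}$ is injective on $\cA(f)$. Conversely, by (ii) and \cite{HK}, a prevalent linear map $H\to\R^m$ is injective on $\cA(f)$ when $m>2C|\Omega|\ell^{-3}$. So $|\Omega|\ell^{-3}$ is also the order of the number of simultaneous measurements needed, in the worst case, to identify a state on the attractor.
\end{remark}

In the rest of this section $\nu_1$ is fixed, and we display the dependence on $\nu_0$.

\begin{cor}\label{corsmooth}
For the Smagorinsky model with fixed $\delta$ and $\Omega$, and for every integer $m\ge0$,
\[
\sup\big\{\dim_B\cA_{\nu_0}(f):\ f\in\cV,\ \|f\|_{C^m}\le1\big\}\to\infty\qquad\text{as }\nu_0\to0 .
\]
\end{cor}

\begin{proof}
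Given $J$, Theorem \ref{thmdim}(i) with $\nu_0=1$ and $\Lambda$ large gives $f\in\cV$ with $\dim_B\cA_1(f)\ge J$. For $p=3$, the scaling $u\mapsto\nu_0u(x,\nu_0t)$ shows that $\cA_{\nu_0}(\nu_0^2f)=\nu_0\cA_1(f)$. For small $\nu_0$ we have $\|\nu_0^2f\|_{C^m}\le1$.
\end{proof}

\begin{thm}[\textbf{Generic forces}]\label{thmgen}
Let $p\ge5/2$, with no-slip boundary conditions. For all $f$ in a residual subset of $X$,
\[
\limsup_{\nu_0\to0}\frac{\log\dim_B\cA_{\nu_0}(f)}{\log(1/\nu_0)}=\frac32 .
\]
\end{thm}

\begin{proof}
The upper bound follows from Theorem \ref{thmdim}(ii). Let $O_N$ be the interior of the set of forces $f$ such that $\dim_B\cA_{\nu_0}(f)\ge\nu_0^{-3/2+1/N}$ for some $\nu_0<1/N$. By Baire's theorem it suffices to show that each $O_N$ is dense.

The map $F_0:V_p\to X$, corresponding to $\nu_0=0$, is continuous, coercive and pseudomonotone. It is therefore surjective \cite[Chapter 2]{Lions}, and $F_0(\cV)$ is dense in $X$. Fix $u_0\in\cV$ and $s>\|\D u_0\|_{L^\infty}/\gamma$. Choose a ball $B\subset\Omega\setminus\supp u_0$ so small that $s|B|^{1/p}$ is as small as we wish.

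For small $\nu_0$ put $r=(\nu_0/s)^{1/2}$. The ball $B$ contains $J\ge c|B|(s/\nu_0)^{3/2}$ disjoint balls of radius $Rr$. Let $u$ be the field that Theorem \ref{thminst} associates with them. Since $u$ and $u_0$ have disjoint supports, $\fa_{u_0+u}=\fa_u+\fr$, where
\[
\fr(e,\phi)=2\nu_1(\bN'(\D u_0)\D e,\D\phi)+b_{u_0}(e,\phi).
\]
This form satisfies \eqref{remote}, by the choice of $s$. So $\fa_{u_0+u}$ has at least $J$ unstable eigenvalues. For small $\nu_0$ we have $J\ge\nu_0^{-3/2+1/N}$, and Proposition \ref{nonlin}(ii) shows that $F_{\nu_0}(u_0+u)$ lies in the closure of $O_N$.

Finally, $\|\D u\|_{L^p}\le C_1s|B|^{1/p}$. Hence $F_{\nu_0}(u_0+u)$ is arbitrarily close to $F_0(u_0)$ when $B$, and then $\nu_0$, are small.
\end{proof}

\section{The resolution needed for nudging}

Recall that $h_*=(\ell^{2p}/|\Omega|)^{1/(2p-3)}$. For the Smagorinsky model, $h_*=\nu_0/(\Lambda|\Omega|^{1/3})$. Part (i) below is \cite[Theorem 4.2]{CGJP}, rewritten in terms of $\Lambda$. Part (ii) shows that it is sharp.

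\begin{thm}[\textbf{Sharp resolution}]\label{thmnudge}
Let $p\ge5/2$, with no-slip or periodic boundary conditions. There are $c,C>0$, depending only on $p$, such that the following hold.
\begin{enumerate}
\item[(i)] Let $c_0h\le ch_*$ and $\mu=\nu_0/(c_0h)^2$. For every $f\in\cF_\Lambda$, every solution $u$ of \eqref{model} and every solution $v$ of \eqref{nudge},
\[
\|v(t)-u(t)\|\le C'e^{-\mu t/4}\|v(0)-u(0)\|,
\]
where $C'$ does not depend on $v$ or $t$.
\item[(ii)] Let $h\ge Ch_*$ and assume \eqref{regime}. There is a continuous force $f\in\cF_\Lambda$, with a smooth steady solution $u$, such that for every $\mu\ge0$ the nudged system \eqref{nudge} has a solution $v\not\equiv u$ on $\R$ with $v(t)\to u$ as $t\to-\infty$. In particular, arbitrarily small initial errors grow to a fixed size, and no estimate as in {\rm(i)} holds for any $\mu$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Both $u$ and $v$ solve \eqref{gen} with $g=f+\mu I_hu$. By \eqref{Ih}, their difference satisfies $\mu\|e\|^2\le\mu\|I_he\|^2+\nu_0\|\nabla e\|^2$. By \eqref{avg} and H\"older's inequality,
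\[
\int_0^t\nu_0^{-\frac3{2p-3}}\|\D u\|_{L^p}^{\frac{2p}{2p-3}}\,ds\le\nu_0h_*^{-2}\Big(t+\frac{\|u(0)\|^2}{\nu_1\Lambda^p|\Omega|}\Big).
\]
The assertion follows from \eqref{diff} and Gronwall's lemma, if $c$ is small.

(ii) Take $J=1$ and $r=h/(2R)$, and let $B_{Rr}(x_1)$ lie in one cell. Let $u$ be given by Theorem \ref{thminst}, and put $f=-\nabla\cdot(\bT(\D u)-u\otimes u)$. This force is continuous, because $\bT$ is $C^1$. We have
\[
(\ell/r)^2\vartheta^{1/p}=|B_1|^{1/p}(h_*/r)^{(2p-3)/p},
\]
so Lemma \ref{force} gives $f\in\cF_\Lambda$ when $C$ is large.

For every $\mu\ge0$, the form $\fr(e,\phi)=\mu(I_he,\phi)$ is nonnegative. It vanishes for $\phi\in\Cs(B_{Rr}(x_1))$, because $I_he$ is constant on this ball and $\phi$ has zero mean. So \eqref{remote} holds, and $\fa_u+\fr$ has an unstable eigenvalue. Proposition \ref{nonlin}(i) completes the proof.
\end{proof}

\begin{remark}[Periodic case]
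At the coarser resolution $h\ge C\ell$, the obstruction does not depend on the algorithm. Assume \eqref{regime}, and let the side of the box be an integer multiple of $h$. Apply Theorem \ref{thmdim}(i) in the box of side $h$, for which $\ell_0$ is a fixed multiple of $h$, and extend periodically. The extended force lies in $\cF_\Lambda$, as one sees by averaging test functions over the translations in $h\mathbb Z^3$. Its attractor contains a continuum of solutions whose averages over cubes of side $h$, and whose Fourier modes with $|k|<2\pi/h$, vanish for all time. These observations cannot tell the solutions apart, even if $h$ is much smaller than $\delta$.
\end{remark}

\appendix
\section{A viscous unstable vortex}

We prove Lemma \ref{vortex}. The argument adapts \cite[Section 3]{ABC}, where the viscous operator also contains a self-similar drift.

Let $\bar u$ and $\lambda$ be as in Theorem \ref{ring}, and let $\varrho$ be the distance to the axis. Choose a smooth positive axisymmetric weight $m$, equal to $\varrho^{-2}$ near $\supp\bar u$ and constant outside a compact set. Let $\mathcal H$ be the space of axisymmetric azimuthal fields $\omega=\omega_\varphi e_\varphi\in L^2(\R^3)$, with squared norm $\int m|\omega|^2$. If $a$ is axisymmetric without swirl, then
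\begin{equation}\label{bracket}
[a,\omega]=\varrho\,\big(a\cdot\nabla(\omega_\varphi/\varrho)\big)\,e_\varphi .
\end{equation}
Hence $\mathcal T\omega=[\bar u,\omega]$ generates a unitary group on $\mathcal H$, which transports $\omega_\varphi/\varrho$ along the flow of $\bar u$. The smooth compactly supported fields are dense and invariant under this group, so they form a core.

Put $\mathcal C\omega=[v,\curl\bar u]$, where $v=\curl(-\Delta)^{-1}\omega\in\dot H^1\subset L^6$. By \eqref{bracket}, $\mathcal C\omega$ is a linear function of $v$ with smooth compactly supported coefficients, and it involves no derivatives of $v$. So $\mathcal C$ is compact on $\mathcal H$.

For $\nu>0$ we have
\[
\re(-\nu\Delta\omega,\omega)_{\mathcal H}=\nu\int m|\nabla\omega|^2-\frac\nu2\int\Delta m\,|\omega|^2 .
\]
Therefore $G_\nu(z)=(z+\mathcal T-\nu\Delta)^{-1}$ exists for $\re z>C'\nu$ and has norm at most $(\re z-C'\nu)^{-1}$, where $C'$ depends only on $m$. The same is true for $\nu=0$. For $\omega$ in the core,
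\[
G_\nu(z)(z+\mathcal T)\omega-\omega=\nu G_\nu(z)\Delta\omega\to0\qquad\text{as }\nu\to0 .
\]
Thus $G_\nu(z)\to G_0(z)$ strongly, and $G_\nu(z)\mathcal C\to G_0(z)\mathcal C$ in norm, locally uniformly for $\re z>0$.

The family $I+G_0(z)\mathcal C$ is invertible for large real $z$, and it has the characteristic value $\lambda$. By Theorem \ref{GS}, for small $\nu>0$ the family $I+G_\nu(z)\mathcal C$ has a characteristic value $z$ with $\re z>0$. This gives $\omega\ne0$ with
\[
z\omega-\nu\Delta\omega+\curl\xi=0,\qquad\xi=(\bar u\cdot\nabla)v+(v\cdot\nabla)\bar u\in L^2 .
\]
Let $\mathbb P$ be the Leray projector. The divergence-free field $-(z-\nu\Delta)^{-1}\mathbb P\xi\in H^2$ has curl $\omega$, so it equals $v$. Hence $v\in H^2$ and $zv-\nu\Delta v+\mathbb P\xi=0$. Choose $a>0$ with $\supp\bar u\subset B_a$. The lemma holds with
\[
W(x)=a\nu^{-1}\bar u(ax),\qquad e(x)=v(ax),\qquad\lambda_*=a^2z/\nu .\qquad\qed
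\]

\end{document}
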